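\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\newcommand\HH{\mathbb H}
\newcommand\gh{\mathfrak h}
\newcommand\gK{\mathfrak K}
\newcommand\gA{\mathfrak A}
\newcommand\cT{\mathcal T}
\newcommand\cJ{\mathcal J}
\newcommand\cP{\mathcal P}
\newcommand\cV{\mathcal V}
\newcommand\bY{\mathbf Y}
\newcommand\ph{{\rm ph}}
\renewcommand\phi{\varphi}
\newcommand\ps[1]{\langle #1\rangle}
\newcommand\sn[1]{[\![#1]\!]}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Cov{Cov}
\DeclareMathOperator\Var{Var}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\Ran{Ran}
\DeclareMathOperator\supp{supp}
\newcommand\step[2]{\medskip\noindent{\bf Step #1: }{\it #2}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
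\newtheorem{remark}{Remark}

\title{\bf Atoms, Molecules and Rydberg's Law in No-Photon Quantum Electrodynamics without the Mean-Field Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the quantized electron-positron field with its full Coulomb interaction, in infinite volume and in the presence of nuclei of total charge $Z$. The only regularization is a lattice. Pair creation is retained everywhere in space, and the states are not restricted to be of Hartree-Fock type.

For a fixed coupling constant, small in terms of the mass, the nuclear charges and the number $N$ of electrons, we prove an HVZ theorem. The essential spectrum in the sector of charge $N$ starts at the ground state energy of the sector $N-1$ plus the physical mass of the electron. When $N<Z+1$, we show that there is a ground state and that there are infinitely many excited states. They accumulate at the threshold according to Rydberg's law. The Rydberg constant is given exactly by the effective mass of the dressed electron and the renormalized charge of the interacting vacuum.
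\end{abstract}

\section{Introduction}
A relativistic atom contains infinitely many particles. The negative spectrum of the Dirac operator $D^0$ is occupied by the Dirac sea, and the sea reacts to the nuclei and to the electrons. If transverse photons are discarded, what remains of Quantum Electrodynamics (QED) in Coulomb gauge is the formal Hamiltonian
\begin{equation}\label{formal}
\HH^\nu=\int\Psi^*D^0\Psi+\frac\alpha2\iint\frac{(\rho-\nu)(x)\,(\rho-\nu)(y)}{|x-y|}\,dx\,dy .
\end{equation}
Here $\Psi$ is the electron-positron field, $\rho=\frac12\sum_\sigma[\Psi_\sigma^*,\Psi_\sigma]$ is its charge density, $\nu$ is the density of the nuclei and $\alpha$ is the bare coupling constant.

In the whole space, the mathematical theory of \eqref{formal} has been a theory of its Hartree-Fock states. This is the Bogoliubov-Dirac-Fock (BDF) model of Chaix and Iracane \cite{CI}, whose vacuum was studied in \cite{BBHS,LSie,HLS1,HLSo}. Hainzl, Lewin and S\'er\'e \cite{HLS3} showed that minimizing sequences of charge $N$ are compact exactly when the binding inequalities
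\begin{equation}\label{binding}
E^\nu(N)<E^\nu(N-K)+E^0(K),\qquad K\neq0,
\end{equation}
hold. They verified these in two regimes of small $\alpha$. Gravejat, Lewin and S\'er\'e \cite{GLS} treated all couplings when the exchange term is dropped, and identified the renormalized charge. Sok \cite{Sok1,Sok2} studied the free electron and charge renormalization with the exchange term. The review \cite{HLSS} lists two approximations in this programme, the absence of photons and the restriction to Hartree-Fock states, and calls the second the more fundamental. Our purpose is to remove it.

Outside mean-field theory, ground states are known to exist when the interaction is confined to a bounded region \cite{BDG,Tak}, and in models without pair creation \cite{GLL,KMS}. For lattice QED in infinite volume, bounds on the energy per site appear in \cite{ZV}. The perturbation theory of gapped lattice systems \cite{Has,DS,Yar} requires summable interactions, and does not apply here. Indeed, two virtual pairs interact like $|x|^{-3}$. Moreover, each charge polarizes the sea, and the energy stored outside a ball of radius $R$ is of order $1/R$. This is the order of the attraction that is supposed to bind the last electron.

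We work with a lattice version of \eqref{formal}. Let $E^\nu(N)$ be its lowest energy in the sector of charge $N$, relative to the interacting vacuum, and let $m_\ph=E^0(1)$, as proposed in \cite{HLSS}. We first construct the dressed electron, of effective mass $m_*$, and show that test charges interact like $\alpha_\ph/|x|$ at large distance (Theorem \ref{free}). We then prove that the essential spectrum starts at $E^\nu(N-1)+m_\ph$ (Theorem \ref{HVZ}). Our main result (Theorem \ref{Rydberg}) is that for $N<Z+1$ there are infinitely many eigenvalues below this threshold. They are asymptotically distributed like the Balmer levels with Rydberg constant
$$\tfrac12\,m_*\,\alpha_\ph^2\,(Z-N+1)^2 .$$
This holds at fixed $\alpha$, so it includes vacuum polarization to all orders. Kohn \cite{Kohn} predicted a law of this kind for impurities in insulators, by formal perturbation theory. The infinitude of the discrete spectrum is the analogue of Zhislin's theorem \cite{Zhi}.

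The proof replaces the Coulomb force by a random imaginary potential. By an observation of Vafa and Witten \cite{VW}, the propagator of a massive fermion decays uniformly in this potential. We deduce that integrating out the sea gives a log-concave measure, to which the methods of Brascamp-Lieb \cite{BL}, Helffer-Sj\"ostrand \cite{HS} and Naddaf-Spencer \cite{NS} apply. A renewal argument then shows that all low-lying states are described by a Feshbach operator acting on the $N$ real electrons. We compute the long-range part of that operator with an error $O(|x|^{-9/8})$, which is enough for the geometric methods of $N$-body theory \cite{CFKS}.

The result has limits. As in the non-relativistic regime of \cite{HLS3}, the admissible range of $\alpha$ depends on $N$, $Z$ and the cut-off. We do not reach all $Z$ at one value of $\alpha$, we do not remove the cut-off, and there are no transverse photons. The infinite-volume limit is taken along an arbitrary ultrafilter, and we do not prove that it is independent of this choice.

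\medskip

Section \ref{model} contains the model and the statements, and Section \ref{prelim} the estimates on the random potential. The three theorems are proved in Sections \ref{sec1}, \ref{sec2} and \ref{sec3}, except for the asymptotic Coulomb law, which is proved in Appendix \ref{app}.

\section{Model and main results}\label{model}
\subsection{No-photon QED on a lattice}
We take the lattice spacing as unit of length. The bare mass $m>0$ is arbitrary. On the torus $\Lambda_L=(\Z/L\Z)^3$ we use Wilson's Dirac operator
$$D^0=\sum_{j=1}^3\boldsymbol\alpha_j\sin p_j+\beta\Big(m+\sum_{j=1}^3(1-\cos p_j)\Big),$$
with the usual Dirac matrices. It acts on $\gK=\ell^2(\Lambda_L,\C^4)=\gK_+\oplus\gK_-$, where $\beta=\pm1$ on $\gK_\pm$. Its modulus $\omega(p)$ is scalar and attains its minimum $m$ only at $p=0$, non-degenerately.

Let $\Psi=(\Psi_+,\Psi_-)$ be the annihilation field on the Fock space over $\gK$, and let $\rho(x)=\sum_\sigma\Psi_\sigma^*(x)\Psi_\sigma(x)-2$. Let $w_L$ be the kernel of $4\pi(-\Delta)^{-1}$, with the zero mode removed. Its limit $w$ on $\Z^3$ is positive, and $w(x)\sim1/|x|$. The nuclei are described by a finitely supported function $\nu:\Z^3\to\R$, and $Z=\sum_x\nu(x)$. The Hamiltonian is
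$$\HH^\nu_L=d\Gamma(D^0)+\frac\alpha2\sum_{x,y}w_L(x-y)\big(\rho(x)-\nu(x)\big)\big(\rho(y)-\nu(y)\big).$$
It commutes with the charge $\sum_x\rho(x)$.

\subsection{The thermodynamic limit}
By Theorem \ref{free}(i) below, $\HH^0_L$ has a unique ground state $\Omega_L$, and its energy $E_L$ satisfies $\HH^\nu_L\geq E_L$. A \emph{word} is an expression
$$A_0e^{-t_1H}A_1\cdots e^{-t_kH}A_k\,\Omega,$$
where $t_j\ge0$ and the $A_j$ are polynomials in finitely many $\Psi_\sigma(x),\Psi^*_\sigma(x)$. Substituting $H=\HH_L^\nu-E_L$ and $\Omega=\Omega_L$ gives a sequence of vectors which is bounded in $L$. We define the scalar product of two words as the limit of their scalar products along a fixed free ultrafilter. All limits $L\to\infty$ are understood in this way.

After quotient and completion we obtain a Hilbert space, graded by the charge. It carries the fields and a self-adjoint contraction semigroup, which we write $e^{-tH^\nu}$. (On the common kernel of the semigroup, if there is one, $H^\nu=+\infty$.) We denote by $H^\nu(N)$ the restriction to charge $N$, and put
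$$E^\nu(N)=\inf\sigma(H^\nu(N)).$$
For $\nu=0$ the translations act as well, so that momentum is defined.

\subsection{Existence of atoms and molecules}
We begin with the two constants that are to be renormalized. Let $V_L(x-y)$ be the second derivative of the ground state energy of $\HH^\nu_L$ with respect to $\nu(x)$ and $\nu(y)$, at $\nu=0$. Then $V=\lim_LV_L$ is the potential between test charges in the interacting vacuum.

\begin{theorem}[Physical mass and physical charge]\label{free}
Let $m>0$, and let $\alpha>0$ be small enough.
\begin{itemize}
\item[(i)] $\HH_L^0$ has a unique ground state, with a gap that is uniform in $L$. For every $\nu$, we have $\HH_L^\nu-E_L\geq m|N|$ in the sector of charge $N$.
\item[(ii)] Near its bottom, the energy-momentum spectrum of $H^0(1)$ is a doubly degenerate real-analytic band
$$E(p)=m_\ph+\frac{|p|^2}{2m_*}+O(|p|^4),\qquad m_*>0.$$
\item[(iii)] The limit $\alpha_\ph=\lim_{|x|\to\infty}|x|V(x)$ exists, and $\alpha_\ph=\alpha+O(\alpha^2)$.
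\end{itemize}
\end{theorem}

The next two theorems concern all nuclear geometries at once.

\begin{theorem}[HVZ theorem]\label{HVZ}
For every $m>0$ and every integer $N_0\geq1$ there is $\alpha_0>0$ with the following property. If $0<\alpha\leq\alpha_0$, $\sum_x|\nu(x)|\leq N_0$ and $1\leq N\leq N_0$, then $E^0(N)=Nm_\ph$ and
$$\Sigma:=\inf\sigma_{\rm ess}(H^\nu(N))=E^\nu(N-1)+m_\ph=\min_{1\leq K\leq N}\big\{E^\nu(N-K)+E^0(K)\big\}.$$
For an eigenvector $\chi$ with eigenvalue below $\Sigma$, the amplitude $\ps{\Psi_+^*(x_1)\cdots\Psi_+^*(x_N)\Omega,\chi}$ is not identically zero and decays exponentially.
\end{theorem}

\begin{theorem}[Bound states and Rydberg's law]\label{Rydberg}
Under the assumptions of Theorem \ref{HVZ}, let $N<Z+1$. Then $E^\nu(N-1)$ is an isolated eigenvalue of $H^\nu(N-1)$, of finite multiplicity $g$. The operator $H^\nu(N)$ has a ground state and infinitely many eigenvalues below $\Sigma$. The number $\mathcal N(\lambda)$ of its eigenvalues below $\Sigma-\lambda$, with multiplicity, satisfies
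\begin{equation}\label{law}
\lim_{\lambda\to0^+}\lambda^{3/2}\,\mathcal N(\lambda)=\frac{2g}3\left(\frac{m_*\,\alpha_\ph^2\,(Z-N+1)^2}{2}\right)^{3/2}.
\end{equation}
\end{theorem}

\begin{remark}
The right side of \eqref{law} is what one gets from levels $-{\rm Ry}/n^2$ of multiplicity $2gn^2$. The constants $m_*$ and $\alpha_\ph$ do not depend on $\nu$ or $N$. Thus the charge read from the spectrum of any of these atoms equals the charge measured with static sources.
\end{remark}

\begin{remark}
For $N<Z+1$ the inequalities \eqref{binding} hold for $1\le K\le N$ in the many-body theory. Theorem \ref{HVZ} also shows that no channel involving positrons lies below $\Sigma$.
\end{remark}

\section{Preliminaries}\label{prelim}
We write $\ps x=1+|x|$. Unless otherwise stated, constants depend only on $m$ and $N_0$.

\subsection{The auxiliary field}
Let $\mathbb V^\nu$ be the Coulomb term of $\HH_L^\nu$, and let $1/\delta$ be an integer. Until we let $\delta\to0$, the symbol $e^{-t\HH^\nu}$ stands for the Trotter product
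$$\big(e^{-\delta\,d\Gamma(D^0)/2}\,e^{-\delta\mathbb V^\nu}e^{-\delta\,d\Gamma(D^0)/2}\big)^{t/\delta}.$$
Let $|0\rangle$ be the Slater determinant of $\gK_-$. Let $\Omega$ be the normalized limit of $e^{-T\HH^0}|0\rangle$ as $T\to\infty$, and let $E$ be its energy.

The operators $\rho(x)$ commute. Hence $e^{-\delta\mathbb V^\nu}$ is the average of $\exp(-i\delta\sum_x\phi(x)(\rho(x)-\nu(x)))$ over a real Gaussian field $\phi$ of covariance $\alpha w_L/\delta$. On a time interval $[-T,T]$ we get one field $\phi(\cdot,t)$ for each $t\in\delta(\Z+\frac12)$. Sums $\delta\sum_t$ over these times are written $\int dt$.

Let $u(t,s)$ be the propagator on $\gK$ of the equation $v'=-D^0v$, in which $v$ is also multiplied by $e^{-i\delta\phi(\cdot,t)}$ at each of these times. The vacuum amplitude is
$$\mathcal Z(\phi)=e^{2i\int\sum_x\phi}\,\det u(T,-T)_{--}.$$
The Green function is $G(t,s)a=v(t)$, where $v$ solves the equation for $t\neq s$ and
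$$v(-T)\in\gK_-,\qquad v(T)\in\gK_+,\qquad v(s^+)-v(s^-)=a .$$
The first lemma combines the argument of \cite{VW} with the weights of Combes and Thomas \cite{CT}.

\begin{lemma}[Uniform decay of the propagator]\label{green}
For every real $\phi$ and every time interval, $G$ exists and is unique, and $\mathcal Z(\phi)>0$. There are $\theta_0,C>0$ such that, for $0\le\theta\leq\theta_0$ and every $1$-Lipschitz function $\ell$,
\begin{equation}\label{Gbound}
\|e^{\theta\ell}G(t,s)e^{-\theta\ell}\|\leq Ce^{-(m-C\theta)|t-s|}.
\end{equation}
\end{lemma}

\begin{proof}
Replacing $v$ by $e^{\theta\ell}v$ changes $D^0$ by an operator of norm $O(\theta)$. The quantity $q=\ps{v,\beta v}$ is not affected by multiplication by $e^{-i\delta\phi}$. Since $\beta\boldsymbol\alpha_j\sin p_j$ is anti-self-adjoint and the Wilson term is non-negative,
$$q'\leq-2(m-C\theta)\|v\|^2 .$$
Now $q(T)=\|v(T)\|^2$, and $\|v\|$ changes by a bounded factor in unit time. Therefore $c\|v\|^2\leq q\leq\|v\|^2$ on $(s,T]$. In the same way $c\|v\|^2\leq-q\leq\|v\|^2$ on $[-T,s)$. So $|q|$ decays at rate $2(m-C\theta)$ away from $s$. Finally,
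$$c\big(\|v(s^+)\|^2+\|v(s^-)\|^2\big)\leq q(s^+)-q(s^-)\leq\|a\|\big(\|v(s^+)\|+\|v(s^-)\|\big).$$
This proves \eqref{Gbound} and uniqueness. Existence follows by counting dimensions, and uniqueness for $a=0$ means that $\mathcal Z\neq0$.

There is a self-adjoint unitary $4\times4$ matrix $\varsigma$ which anticommutes with $\beta$ and the $\boldsymbol\alpha_j$. It exchanges $\gK_+$ and $\gK_-$, and $u^{-1}=\varsigma u^*\varsigma$. Jacobi's identity gives
$$\det u_{--}=\det u\cdot\det(u^{-1})_{++}=e^{-4i\int\sum_x\phi}\;\overline{\det u_{--}} .$$
Hence $\mathcal Z$ is real. It never vanishes and $\mathcal Z(0)>0$, so it is positive.
\end{proof}

Let $\mathfrak s(t)$ be the set of values $v(t)$ of solutions with $v(T)\in\gK_+$. It is a graph over $\gK_+$, and it depends only on the field after time $t$. The operator $Q(t)=G(t^+,t)$ is a projection onto $\mathfrak s(t)$, and
$$G(t,s)=u(t,s)Q(s)\quad(t>s),\qquad G(t,s)=-u(t,s)(1-Q(s))\quad(t<s).$$
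The variation of $G$ when $\phi$ moves in a direction $f$ is
\begin{equation}\label{dG}
G'(t,s)[f]=-i\int G(t,t')f(t')G(t',s)\,dt',
\end{equation}
with the appropriate one-sided limits at coinciding times.

\subsection{Convexity of the effective action}
Let $\nabla$ be the lattice gradient, which maps functions on sites to functions on edges. Let $K=\nabla(-\Delta)^{-1}\nabla^*$ be the orthogonal projection onto gradients. We write $\phi=\sqrt{4\pi\alpha}\,(-\Delta)^{-1}\nabla^*\xi$, where $\xi(\cdot,t)\in\Ran K$. The Gaussian weight becomes $e^{-\|\xi\|^2/2}$, with the norm of $L^2(dt,\ell^2)$.

We denote by $\partial$ the gradient with respect to $\xi$, and by $\partial_s$ its component at time $s$. We put $S=-\log\mathcal Z$, and we write $\E$ for the expectation in the probability measure
$$d\mu\propto e^{-\|\xi\|^2/2-S}\,d\xi .$$

\begin{lemma}[The Hessian]\label{hessian}
The Hessian of $S$ in $\xi$ is $KB$, where $B=B(\xi)$ is a real symmetric kernel on edges and times, covariant under translations and cubic rotations. There is $\gamma\in(0,m/4]$ such that, for $\alpha\le1$,
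\begin{align}
|B(e,t;e',s)|&\leq C\alpha\,e^{-2\gamma(|e-e'|+|t-s|)},\label{B1}\\
|B'(e,t;e',s)[\eta]|&\leq C\alpha\,e^{-2\gamma(|e-e'|+|t-s|)}\int\sum_{e''}e^{-2\gamma(|e''-e|+|s'-t|)}|\eta(e'',s')|\,ds'.\label{B2}
\end{align}
\end{lemma}

\begin{proof}
As a function of $\phi$, $S$ has derivative $S'[f]=i\int\tr f(t)(\frac12-Q(t))\,dt$. By \eqref{dG},
\begin{align*}
S''[f,g]&=-\iint\tr\big(f(t)G(t,s)g(s)G(s,t)\big)\,dt\,ds\\
&=\iint\tr\big([f(t),Q(t)]\,G(t,s)\,[g(s),Q(s)]\,G(s,t)\big)\,dt\,ds .
\end{align*}
The second equality holds because each of $f$ and $g$ stands between a $Q$ and a $1-Q$. The kernel of $[f,Q]$ is $(f(x)-f(y))Q(x,y)$. Write $f(x)-f(y)$ as the sum of $\nabla f$ along a shortest path, chosen in a translation-covariant way, and do the same for $g$. Since $\nabla\phi=\sqrt{4\pi\alpha}\,\xi$, this defines a kernel $B$, and \eqref{Gbound} gives \eqref{B1}. We take its real symmetric part and average over the cubic rotations, which leave $S$ invariant.

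By \eqref{dG} and \eqref{Gbound}, the derivative of $B(e,t;e',s)$ with respect to $\phi(z,s')$ decays exponentially in the distances between the three points. Also $B$ does not change when a function of time alone is added to $\phi$. So this derivative has zero sum over $z$, and we may subtract from the variation of $\phi$ its value at an endpoint of $e$. Summing gradients along paths again gives \eqref{B2}.
\end{proof}

From now on $\alpha$ is so small that $\|B\|\leq1/2$. The Brascamp-Lieb inequality \cite{BL} gives
\begin{equation}\label{poincare}
\Var F\leq2\,\E\|\partial F\|^2,
\end{equation}
and the same holds for $\mu$ conditioned on the field after a given time. Let $f_a$ be the potentials $\phi$ that correspond to an orthonormal basis of $\Ran K$. Then $\sum_a|f_a(x)|^2=\alpha w_L(0)$. So \eqref{dG} implies
\begin{equation}\label{dG2}
\|\partial_sG(t,t')v\|\leq C\sqrt\alpha\,\|G(t,s)\|\,\|G(s,t')\|\,\|v\| ,
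\end{equation}
where the left side is the $\ell^2$ norm in $a$. The same bound holds for the adjoint, for one factor of a tensor product, and with the weights of \eqref{Gbound}.

All our estimates are uniform in $T$. At fixed $L$ and $\delta$, the measure $\mu$ converges as $T\to\infty$ to a measure which is invariant under time shifts. For bounded functions of finitely many time slices, this is the spectral theorem for the Trotter product. Moreover $G$ converges uniformly in $\phi$, by \eqref{Gbound}. The estimates are proved for finite $T$, and we use them for $T=\infty$ without change of notation.

Put $\Xi_x^I=\int_I\phi(x,s)\,ds$. For polynomials $A_j$ and times $t_1\leq\dots\leq t_k$, Wick's theorem gives, with $H=\HH^\nu-E$ and $I=[t_1,t_k]$,
\begin{equation}\label{wick}
\ps{\Omega,A_ke^{-(t_k-t_{k-1})H}\cdots A_1\Omega}=\E\Big[e^{i\sum_x\nu(x)\Xi^I_x}\,\ps{A_k(t_k)\cdots A_1(t_1)}_\phi\Big].
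\end{equation}
Here $\ps\cdot_\phi$ is the quasi-free expectation with $\ps{\Psi(t)\Psi^*(s)}_\phi=G(t,s)$. If $A$ has charge $n$, each term of $\ps{A^*(t)A(0)}_\phi$ contains at least $|n|$ propagators between the times $0$ and $t$. So $\ps{A\Omega,e^{-tH}A\Omega}\leq C_Ae^{-m|n|t}$. The vectors $A\Omega$ exhaust the Fock space, and therefore
\begin{equation}\label{VWbound}
\HH^\nu-E\geq m|n|\quad\text{in the sector of charge }n.
\end{equation}

\begin{lemma}[Weak coupling]\label{weak}
Fix $t$ and $s$. As $\alpha\to0$, each matrix element of $G(t,s)$ converges in $L^2(\mu)$ to its value at $\phi=0$, and $\Xi^{[s,t]}_x\to0$ in $L^2(\mu)$. The convergence is uniform in $L$, $\delta$ and the positions.
\end{lemma}

\begin{proof}
Let $\Theta(x,t)=\int_0^t\phi(x,s)\,ds$. The field $\phi$ has zero spatial mean and $\mu$ is translation invariant, so $\E\Theta=0$. By \eqref{poincare}, $\E\,\Theta(x,t)^2\leq C\alpha\ps t$. Now $\tilde G=e^{i\Theta(t)}G(t,s)e^{-i\Theta(s)}$ is the Green function of the operator $e^{i\Theta}D^0e^{-i\Theta}$. If $G^0$ is the free Green function, then
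$$\tilde G-G^0=-\int G^0\,\big(e^{i\Theta}D^0e^{-i\Theta}-D^0\big)\,\tilde G .$$
By \eqref{Gbound}, each matrix element of the right side is $O(\sqrt\alpha)$ in $L^2(\mu)$.
\end{proof}

\subsection{Long-range correlations}
We measure fields against the electric field of a point charge. For a site $y$ and a time interval $I$, let
$$\|v\|_{y,I}=\sup_s\;e^{\gamma\dist(s,I)}\sup_{R=1,2,4,\dots}R^{5/4}\,\|v(\cdot,s)\|_{\ell^4(R\leq\ps{e-y}<2R)} .$$
We use the standard bounds $|\nabla^jw_L(x)|\leq C\ps x^{-1-j}$ for $j\leq3$. They give $\|\partial\Xi_y^I\|_{y,I}\leq C\sqrt\alpha$. They also show that $K$ is a Calder\'on-Zygmund operator, bounded on $\ell^4$ uniformly in $L$ \cite{Stein}.

It follows that $K$ is bounded for $\|\cdot\|_{y,I}$. Indeed, let $\|v\|_{y,I}\le1$ and consider $Kv$ on the shell of radius $R$. The neighbouring shells are controlled by the $\ell^4$ bound. The shell of radius $R'$ has $\ell^1$ norm at most $CR'$. So the distant shells contribute at most $C\sum_{R'}R'\max(R,R')^{-3}\leq CR^{-2}$ pointwise, as required. By \eqref{B1}, the norm of $B$ for $\|\cdot\|_{y,I}$ is $O(\alpha)$.

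If $\|v\|_{y,I}\leq1$, $\|v'\|_{y',I}\leq1$ and $R=\ps{y-y'}$, H\"older's inequality on each shell gives
\begin{equation}\label{pairing}
\begin{gathered}
|v(e,s)|\leq C\ps{e-y}^{-5/4}e^{-\gamma\dist(s,I)},\\
\|vv'\|_{L^1}\leq C(1+|I|)R^{-1},\qquad\|vv'\|_{L^2}\leq C(1+|I|)R^{-5/4}.
\end{gathered}
\end{equation}

Let $\xi_u$ be the stationary Langevin process with invariant measure $\mu$. Its linearized flow $J(u,u')$ solves $\frac d{du}J=-(1+KB(\xi_u))J$. For small $\alpha$, both $J(u,u')$ and its transpose have norm at most $e^{-(u-u')/2}$, in $L^2$ and for every $\|\cdot\|_{y,I}$. The Helffer-Sj\"ostrand formula \cite{HS,NS} reads
\begin{equation}\label{HSf}
\Cov\big(X(\xi_0),X'(\xi_{u_0})\big)=\int_{u_0}^\infty\E\,\ps{J(u,0)\,\partial X(\xi_0),\,\partial X'(\xi_u)}\,du,\qquad u_0\ge0 .
\end{equation}
Here the covariance and the pairing are bilinear. The derivative of $\xi_u$ with respect to the driving white noise at time $u'$ is $\sqrt2J(u,u')$. So the Gaussian Poincar\'e inequality gives, for functionals of the whole path,
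\begin{equation}\label{path}
\Var F\leq2\sup\Big(\int\Big\|\frac{\delta F}{\delta\xi_u}\Big\|\,du\Big)^2 .
\end{equation}

Let $\tau\geq1$ be an integer, to be fixed below, and put
$$c_j(x)=\Cov\big(\Xi_0^{[0,\tau]},\Xi_x^{[j\tau,(j+1)\tau]}\big).$$
By \eqref{HSf} and \eqref{pairing}, with constants depending on $\tau$,
\begin{equation}\label{cj}
|c_j(x)|\leq C\alpha\ps x^{-1}e^{-\gamma\tau|j|/2},\qquad\sup_RR^{5/4}\|\nabla c_j\|_{\ell^4(R\le\ps e<2R)}\leq C\alpha\,e^{-\gamma\tau|j|/2}.
\end{equation}
Differentiate \eqref{wick}, with all $A_j=1$, twice in $\nu$ at $\nu=0$, and let the length of $I$ tend to infinity. This shows that $V_L=\tau^{-1}\sum_jc_j$ in the limit $\delta\to0$. Since $J(u,0)-e^{-u}$ has norm $O(\alpha ue^{-u/2})$, the same estimates give $V=\alpha w+O(\alpha^2/\ps x)$. Thus
\begin{equation}\label{Vbounds}
c\,\alpha\ps x^{-1}\leq V(x)\leq C\alpha\ps x^{-1},\qquad|\nabla V(x)|\leq C\alpha\ps x^{-5/4}.
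\end{equation}

\section{Proof of Theorem \ref{free}}\label{sec1}
Most of this section is devoted to a reduction to the real electrons, which is used in all three proofs.

Let $\gh=\gK_+$, which is a space of two-component spinors, and let $0\leq n\leq N_0$. On the sector of charge $n$ define
$$\cT=e^{-\tau(\HH^\nu-E-nm)},\qquad\cJ(f_1\wedge\dots\wedge f_n)=\Psi^*(f_1)\cdots\Psi^*(f_n)\Omega\quad(f_i\in\gh).$$
By \eqref{VWbound}, $0\leq\cT\leq1$. By \eqref{wick}, $\cJ^*\cT^k\cJ$ is the restriction to $\bigwedge^n\gh$ of the following operator on $\gh^{\otimes n}$:
\begin{equation}\label{Ck}
C_{n,k}=\E\Big[e^{i\sum_x\nu(x)\Xi_x^{[0,k\tau]}}\big(e^{mk\tau}G(k\tau,0)_{++}\big)^{\otimes n}\Big].
\end{equation}
We introduce the formal power series
$$\hat C_n(z)=\sum_{k\geq0}z^kC_{n,k},\qquad M_n(z)=\hat C_n(z)^{-1}=\sum_{k\geq0}z^kM_{n,k}.$$
A superscript $0$ indicates that $\nu=0$. We also need the decoupled system of an ion and a free electron. Its series $\hat C_P$ and $M_P=\hat C_P^{-1}$ are defined by
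$$C_{P,k}=C_{N-1,k}\otimes C_{1,k}^0 .$$

Let $Z_0(p)\geq1/2$ be the $++$ block of the projection $\mathbf 1(D^0>0)$, and let $s_0(p)=e^{-\tau(\omega(p)-m)}$. Both are scalars. At $\alpha=0$ we have
\begin{equation}\label{Mfree}
M_n(z)=(Z_0^{\otimes n})^{-1}\big(1-z\,s_0^{\otimes n}\big).
\end{equation}
For an operator $A$ on $\gh^{\otimes n}$, the notation $A=O(a)$ means that its kernel satisfies $|A(x,y)|\leq Ca(y)e^{-\theta|x-y|}$. The constant $\theta>0$ may be decreased finitely many times in the sequel. Put $r=2^{-40}$.

\begin{proposition}[Reduction to the real electrons]\label{reduction}
One can choose $\tau$, $\theta$ and $\alpha_0$ so that the following holds for $\alpha\leq\alpha_0$, uniformly in $L$ and $\delta$ and also in the limit.
\begin{itemize}
\item[(a)] $M_{n,k}=O(r^k)$. The difference between $M_{n,k}$ and its value at $\alpha=0$ is $O(\epsilon(\alpha)r^k)$, where $\epsilon(\alpha)\to0$ as $\alpha\to0$. The same holds for $M_P$.
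\item[(b)] Let $\Pi$ be the orthogonal projection onto $\cJ(\bigwedge^n\gh)$ and $\Pi^\perp=1-\Pi$. Then $\Pi^\perp\cT\,\Pi^\perp\leq r$.
\item[(c)] Let $0<z\leq2$ and $\mathcal E=nm+\tau^{-1}\log z$, and restrict $M_n(z)$ to $\bigwedge^n\gh$. The spectral subspace of $H^\nu(n)$ for $(-\infty,\mathcal E)$ has the same dimension as the negative spectral subspace of $M_n(z)$. The number $\mathcal E$ is in the spectrum if and only if $M_n(z)$ is not invertible. The map $\cJ^*$ sends the eigenspace at $\mathcal E$ bijectively onto $\ker M_n(z)$.
\end{itemize}
\end{proposition}

For quantities that are not matrix elements of the Hamiltonian semigroup, the limit $\delta\to0$ is also taken along an ultrafilter.

\begin{proof}
\step1{A contraction.} For $t\ge s$, let $Y(t,s)$ be the map $v_+(s)\mapsto e^{m(t-s)}v_+(t)$ on solutions with $v(s)\in\mathfrak s(s)$. It is a cocycle, it depends only on the field after time $s$, and
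$$e^{m(t-s)}G(t,s)_{++}=Y(t,s)\,Q(s)_{++}.$$
It is also $e^{m(t-s)}$ times the $++$ block of the Green function of the interval $[s,T]$. So \eqref{Gbound}, \eqref{dG2} and Lemma \ref{weak} apply to it. Put
$$\bY=e^{i\sum_x\nu(x)\Xi_x^{[0,\tau]}}\,Y(\tau,0)^{\otimes n}.$$

In Steps 1 and 2, we equip $\gh^{\otimes n}$ with a weight $\exp(\theta\sum_i\ell_i(x_i))$, where the $\ell_i$ are arbitrary $1$-Lipschitz functions. For $\theta\leq\min(\theta_0,1/\tau)$ we have $\|\bY\|\leq C_1$, with $C_1$ independent of $\tau$. We fix $\tau$ so that
$$C_1e^{-\gamma\tau}\leq r/4,\qquad e^{-\gamma\tau/2}\leq r.$$
We then fix $\theta$ so small that $e^{3CN_0\theta\tau}\leq5/4$, with the constant $C$ of \eqref{Gbound}. Constants may from now on depend on $\tau$ and $\theta$.

Let $\E_t$ be the conditional expectation given the field after time $t$. For a $\gh^{\otimes n}$-valued function $g$ of the field after time $0$, put
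$$\sn g^2=\E\int_0^\infty e^{2\gamma s}\|\partial_sg\|^2\,ds .$$
Let $\cP g$ be the function $\E_\tau[\bY g]$, shifted back in time by $\tau$. For $s>\tau$,
\begin{equation}\label{condgrad}
\partial_s\E_\tau[\bY g]=\E_\tau[\bY\partial_sg]+\E_\tau[(\partial_s\bY)g]-\Cov_\tau(\bY g,\partial_sS).
\end{equation}
The first term contributes at most $C_1e^{-\gamma\tau}\sn g$ to $\sn{\cP g}$. By \eqref{dG2}, $\|(\partial_s\bY)g\|\leq C\sqrt\alpha\,e^{-m(s-\tau)}\|g\|$. So the second term contributes at most $C\sqrt\alpha\|g\|_{L^2(\mu)}$.

For the third term, let $\eta$ be a field supported after time $\tau$. The conditional form of \eqref{poincare} and the bound \eqref{B1} give
$$\Var_\tau\big(S'[\eta]\big)\leq C\alpha^2\|e^{-\gamma(s-\tau)}\eta\|^2 .$$
We apply Cauchy-Schwarz and duality in $\eta$ to each component of $\bY g$, and sum over the components. The third term then contributes at most $C\alpha\|g\|_{L^2(\mu)}$. Altogether,
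$$\sn{\cP g}\leq\frac r4\sn g+C\sqrt\alpha\,\|g\|_{L^2(\mu)} .$$

If $\E g=0$, then $\|g\|_{L^2(\mu)}\leq\sqrt2\,\sn g$ by \eqref{poincare}. Applying \eqref{poincare} also to $\bY^*f$, for a constant vector $f$, we obtain for small $\alpha$
\begin{equation}\label{contr}
\sn{\cP g}\leq\frac r2\sn g,\qquad\|\E\cP g\|\leq C\sqrt\alpha\,\sn g\qquad\text{whenever }\E g=0 .
\end{equation}
For constant $f$, put $\iota f=\E_0[Q(0)_{++}^{\otimes n}f]$. The same computation gives
\begin{equation}\label{source}
\sn{\cP f}+\sn{\iota f}\leq C\sqrt\alpha\,\|f\| .
\end{equation}

\step2{Proof of (a).} Iterated conditioning gives $C_{n,k}=\E\cP^k\iota$. Define operators on $\gh^{\otimes n}$ by
$$\iota_j=\E\big(\cP(1-\E)\big)^j\iota\quad(j\geq0),\qquad b_j=\E\big(\cP(1-\E)\big)^{j-1}\cP\quad(j\geq1).$$
Insert $1=\E+(1-\E)$ between consecutive factors of $\E\cP^k\iota$, and sum. This gives $\hat C_n=(1-\hat b)^{-1}\hat\iota$, where $\hat b=\sum_jz^jb_j$ and $\hat\iota=\sum_jz^j\iota_j$. That is,
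$$M_n(z)=\hat\iota(z)^{-1}\big(1-\hat b(z)\big).$$
By \eqref{contr} and \eqref{source}, the operators $\iota_j$ for $j\geq1$ and $b_j$ for $j\geq2$ have norm at most $C\alpha(r/2)^j$. By Lemma \ref{weak} and \eqref{Gbound}, $\iota_0\to Z_0^{\otimes n}$ and $b_1\to s_0^{\otimes n}$ in the weighted norms as $\alpha\to0$.

So $M_n$ is analytic on a neighbourhood of $|z|\leq1/r$, and it converges uniformly on that disc to \eqref{Mfree}. Cauchy's formula and the choice $\ell_i=|\cdot-y_i|$ give (a). For $M_P$ the proof is the same, with two independent copies of the field. One copy acts on the first $N-1$ factors and on $\nu$, and the other acts on the last factor.

\step3{No low-lying eigenvector is orthogonal to $\Ran\cJ$.} Fix $L$ and $\delta$. Let $\chi$ have charge $n$, with $\cT\chi=s\chi$, $s>r$ and $\cJ^*\chi=0$. We claim that $\chi=0$.

Let $\langle\Lambda|$ be the Slater covector $\langle0|\Gamma(u(T,0))$, normalized by $\ps{\Lambda|0}=1$, in the limit $T\to\infty$. It satisfies $\langle\Lambda|\Psi^*(v)=0$ for $v\in\mathfrak s(0)$, and $\langle\Lambda|\Psi(v)=0$ for $v\perp\mathfrak s(0)$. For $j\geq0$, put
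$$g^{(j)}(\chi)=\frac{\langle\Lambda|\Psi_+(x_1)\cdots\Psi_+(x_{n+j})\Psi_-^*(y_1)\cdots\Psi_-^*(y_j)|\chi\rangle}{\ps{\Lambda|\Omega}} .$$
For any one field, these numbers determine $\chi$, because $\langle\Lambda|$ is $\langle0|$ times the exponential of a bilinear form in $\Psi_+$ and $\Psi_-^*$. Writing $\chi=A\Omega$, we see that $g^{(j)}(\chi)$ is the conditional expectation $\E_0$ of a Wick expression. It is therefore bounded, and $\sn{g^{(j)}(\chi)}<\infty$ by the argument used for \eqref{condgrad}.

The Gaussian average of $\Gamma(u(\tau,0))$, with its scalar phases, is $e^{-\tau\HH^\nu}$. We commute the fields through $\Gamma(u(\tau,0))$ and discard the parts that annihilate $\langle\Lambda|$. Each $\Psi_+$ is then transformed by $e^{-m\tau}Y(\tau,0)$, and we obtain
$$g^{(0)}(\cT\chi)=\cP g^{(0)}(\chi).$$
Also $\E g^{(0)}(\chi)$ is a constant multiple of $\cJ^*\chi$, so it vanishes. Now \eqref{contr} gives $s\sn{g^{(0)}(\chi)}\leq\frac r2\sn{g^{(0)}(\chi)}$. Hence $g^{(0)}(\chi)=0$.

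Suppose that $g^{(i)}(\chi)=0$ for all $i<j$, and do the same computation over a time $k\tau$. Each $\Psi_+$ is transformed by the forward Green function of $[0,\infty)$, and each $\Psi_-^*$ by the backward one. Their norms are at most $Ce^{-mk\tau}$. The anticommutators produce only terms $g^{(i)}(\chi)$ with $i<j$, which vanish. Taking account of the factor $e^{nmk\tau}$ in $\cT^k$, we get
$$s^k\|g^{(j)}(\chi)\|_{L^2(\mu)}\leq C_je^{-2jmk\tau}\|g^{(j)}(\chi)\|_{L^2(\mu)} .$$
Since $e^{-2m\tau}<r<s$, letting $k\to\infty$ gives $g^{(j)}(\chi)=0$. By induction, $\chi=0$.

\step4{Proof of (b) and (c).} Identify $\Ran\Pi$ with $\bigwedge^n\gh$ by the isometry $\cJ C_{n,0}^{-1/2}$, and write $\cT_\perp=\Pi^\perp\cT\Pi^\perp$. For small $z$, Schur's formula gives
\begin{equation}\label{schur}
C_{n,0}^{1/2}M_n(z)C_{n,0}^{1/2}=\Pi-z\,\Pi\cT\Pi-z^2\,\Pi\cT\Pi^\perp(1-z\cT_\perp)^{-1}\Pi^\perp\cT\Pi .
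\end{equation}
The left side has no pole in $|z|\leq1/r$. So an eigenvector of $\cT_\perp$ with eigenvalue $s>r$ is annihilated by $\Pi\cT$. It is then an eigenvector of $\cT$ orthogonal to $\Ran\cJ$, which Step 3 excludes. This proves (b) for fixed $L$ and $\delta$.

For a word $\chi$ of charge $n$, the amplitude $\cJ^*\chi$ decays exponentially, uniformly in $L$ and $\delta$, by \eqref{wick} and \eqref{Gbound}. So does the kernel of $C_{n,0}^{-1}$. Hence $\Pi\chi=\cJ C_{n,0}^{-1}\cJ^*\chi$ converges, and (b) passes to the limit. For $0<z\leq2$ we now have $1-z\cT_\perp\geq1/2$, and \eqref{schur} is the Schur complement of $1-z\cT$. This gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Take $n=0$ and $\nu=0$. Then $\Pi=|\Omega\rangle\langle\Omega|$, and (b) is a gap estimate which is uniform in $\delta$ and $L$. Together with \eqref{VWbound} and Trotter's formula, it gives (i).

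Take $n=1$ and $\nu=0$. By (a), $M_1^0(z)$ is multiplication by a $2\times2$ matrix $M_1^0(z,p)$ which is analytic in $(z,p)$. As $\alpha\to0$, this matrix converges to $(1-zs_0(p))/Z_0(p)$ with all its derivatives. Parity, time reversal and the cubic rotations are symmetries of $\HH^0_L$, and they fix $\Omega_L$ up to a phase. The product of the first two acts at fixed $p$ as an antiunitary map of square $-1$. So $M_1^0(z,p)$ is a scalar, and it is even and cubically symmetric in $p$.

For $p$ in a fixed small ball $|p|\leq p_0$, it has exactly one zero $z(p)$ in $|z|\le2$. This zero is real, simple and at most $3/2$. Put $E(p)=m+\tau^{-1}\log z(p)$. This function is $C^2$-close to $\omega$, so it has the expansion stated in (ii), with a strict minimum at $0$. For $|p|>p_0$ there is no zero in $(0,z(0)+c]$. By (b), $\cJ^*$ is injective on the low-energy spectral subspace, and it intertwines the translations. This gives (ii).

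Part (iii) is proved in Appendix \ref{app}.
\end{proof}

We record two consequences for later use. First, $C^0_{1,k}(p)=\int s^k\,d\sigma_p(s)$, where $\sigma_p$ is a positive measure of bounded mass with
\begin{equation}\label{sigma}
\supp\sigma_p\subset\big[0,(1-c|p|^2)/z(0)\big].
\end{equation}
For $|p|\leq p_0$, the measure $\sigma_p$ is the sum of an atom $Z_1(p)\delta_{1/z(p)}$ and a measure on $[0,1/2]$. The weight $Z_1(p)>0$ is even and analytic. Second, (a), (c) and \eqref{VWbound} show that $E^\nu(n)\to nm$ as $\alpha\to0$, uniformly in $\nu$.

\section{Proof of Theorem \ref{HVZ}}\label{sec2}
Put $\Sigma=E^\nu(N-1)+m_\ph$. We have to show that this is the bottom of the essential spectrum. Let
$$\zeta=e^{\tau(E^\nu(N-1)-(N-1)m)},\qquad z_N=\zeta\,z(0)=e^{\tau(\Sigma-Nm)}\in[1,2).$$
For a configuration $y=(y_1,\dots,y_N)$, define
\begin{gather*}
\cV(y)=\sum_{i<N}V(y_i-y_N)-\sum_a\nu(a)V(a-y_N),\\
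d(y)=1+\dist\big(y_N,\{y_1,\dots,y_{N-1}\}\cup\supp\nu\big).
\end{gather*}
We work on $\gA=\bigwedge^{N-1}\gh\otimes\gh$, which contains $\bigwedge^N\gh$ and is preserved by $M_N$ and $M_P$. We write $M[f]=\Re\ps{f,Mf}$.

\step1{The force between one electron and the rest.} We claim that
\begin{equation}\label{cluster}
C_{N,k}=C_{P,k}\,(1-\Phi_k)+O\big((1+k)^2(5/4)^k\,\alpha\,d^{-5/4}\big),
\end{equation}
where $\Phi_k$ is multiplication by $\Cov(\Xi,\Xi_{y_N})$. Here $t=k\tau$, $I=[0,t]$, $\Xi_x=\Xi_x^I$ and
$$\Xi=\sum_{i<N}\Xi_{y_i}-\sum_a\nu(a)\Xi_a .$$

Fix $x$, $y$ and the spin indices. Put $X_i=e^{mt}G(x_i,t;y_i,0)$ and
$$X=e^{i\sum_a\nu(a)\Xi_a}\prod_{i<N}X_i .$$
The kernel of $C_{N,k}$ is $\E[XX_N]$, and that of $C_{P,k}$ is $\E X\,\E X_N$.

The product $G(t,s)G(s,0)$ equals $G(t,0)$ for $s\in I$, and it vanishes otherwise. In \eqref{dG} we write $f=f(y_i)+(f-f(y_i))$, and we express the second part by gradients along paths. This gives
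\begin{equation}\label{ward}
\partial X_i=-iX_i\,\partial\Xi_{y_i}+\sqrt\alpha\,Kj_i .
\end{equation}
By \eqref{Gbound} with $3\theta$ in place of $\theta$,
$$|X_i|\leq\mathfrak m_i,\qquad|j_i(e,s)|\leq C\mathfrak m_i\,e^{-\theta|e-y_i|-\gamma\dist(s,I)},$$
where $\mathfrak m_i=Ce^{3C\theta t-\theta|x_i-y_i|}$. Thus the electron is seen from far away as a unit charge plus a local dipole. Put $\mathfrak m=\prod_i\mathfrak m_i\leq C(5/4)^ke^{-\theta|x-y|}$.

Insert \eqref{ward} in \eqref{HSf}. In a term that contains some $Kj_i$, we let $J$ or its transpose act on the other factor. The result lies in $\Ran K$, so the projection $K$ in front of $j_i$ can be dropped. By the first bound in \eqref{pairing}, all these terms together are at most $C\mathfrak m\,\alpha(1+t)d^{-5/4}$. The remaining term is
$$-\int_0^\infty\E\big[X(\xi_0)X_N(\xi_u)\,\kappa_u\big]\,du,\qquad\kappa_u=\ps{J(u,0)\partial\Xi,\partial\Xi_{y_N}} .$$
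By \eqref{HSf}, $\int_0^\infty\E\kappa_u\,du=\Phi_k$. By \eqref{pairing}, $|\kappa_u|\leq C\alpha(1+t)e^{-u/2}d^{-1}$.

The fluctuations of $\kappa_u$ are of lower order. Its derivative with respect to $\xi_{u'}$ in a direction $\eta$, for $0<u'<u$, is
$$-\ps{J(u,u')^{T}\partial\Xi_{y_N},\;B'(\xi_{u'})[\eta]\,J(u',0)\,\partial\Xi}.$$
By \eqref{B2} and the last bound in \eqref{pairing}, this is at most $C\alpha^2(1+t)e^{-u/2}d^{-5/4}\|\eta\|$. So \eqref{path} gives
$$\Var(\kappa_u)^{1/2}\leq C\alpha^2(1+t)\,u\,e^{-u/2}d^{-5/4},$$
and we may replace $\kappa_u$ by its mean. Finally, \eqref{HSf} and \eqref{pairing} show that
$$\big|\E[X(\xi_0)X_N(\xi_u)]-\E X\,\E X_N\big|\leq C\mathfrak m\,\alpha(1+t)\,d^{-1}.$$
This error is multiplied by $\E\kappa_u$, and $d^{-2}\le d^{-5/4}$. The claim \eqref{cluster} follows.

\step2{The effective operator.} We have
$$\Cov(\Xi_0,\Xi_x)=\sum_{|j|<k}(k-|j|)c_j(x).$$
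So \eqref{cj} and our choice of $\tau$ give
$$\Phi_k=k\tau\cV-\mathfrak b+\mathfrak e_k,\qquad|\mathfrak b|\leq C\alpha d^{-1},\qquad|\mathfrak e_k|\leq C\alpha r^kd^{-1}.$$
The discrete gradients of $\cV$ and $\mathfrak b$ are bounded by $C\alpha d^{-5/4}$. Put $\hat{\mathfrak e}(z)=\sum_kz^kC_{P,k}\mathfrak e_k$.

Let us say that a power series is \emph{of type $a$} if its $k$-th coefficient is $O((1+k)^C(5/4)^ka)$. For $a$ a constant times a power of $d$, types multiply under products. The series $\hat C_P$, $M_P$ and $M_N$ are of type $1$. By \eqref{cluster}, $\hat C_N-\hat C_P$ is of type $\alpha d^{-1}$. So is
$$M_N-M_P=-M_N(\hat C_N-\hat C_P)M_P .$$
Modulo series of type $\alpha d^{-5/4}$, we may therefore replace $M_N$ by $M_P$ on the right side. We may also commute $\cV$ and $\mathfrak b$ with $M_P$. Using \eqref{cluster} and $M_P\hat C_P'M_P=-M_P'$, we obtain
\begin{equation}\label{expansion}
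M_N=M_P+A\cV-M_P\mathfrak b+M_P\,\hat{\mathfrak e}\,M_P+\mathcal R,\qquad A(z):=-\tau zM_P'(z),
\end{equation}
where $\mathcal R$ is of type $\alpha d^{-5/4}$.

All the other series in \eqref{expansion} have coefficients $O((2r)^k)$, by Proposition \ref{reduction}(a). So $\mathcal R_k$ is both $O(2^k\alpha d^{-5/4})$ and $O((2r)^k)$. The geometric mean with weights $\frac9{10}$ and $\frac1{10}$ gives $\mathcal R_k=O(8^{-k}\alpha^{9/10}d^{-9/8})$. Hence \eqref{expansion} is an identity between bounded operators for $|z|\leq2$, with
\begin{equation}\label{Rbound}
\mathcal R(z)=O(\alpha^{9/10}d^{-9/8}),\qquad\hat{\mathfrak e}(z)=O(\alpha d^{-1}).
\end{equation}

Next we bound $M_P$ from below. Let $p$ be the momentum of the last electron. For $0<z<z_N$, we have on $\gA$
\begin{equation}\label{CP}
\hat C_P(z,p)=\int\hat C_{N-1}(zs)\,d\sigma_p(s),
\end{equation}
where $C_{N-1,0}\leq\hat C_{N-1}(z')\leq C(1-z'/\zeta)^{-1}$ for $0\le z'<\zeta$. With \eqref{sigma} this gives
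\begin{equation}\label{MPlow}
M_P(z)\geq c\,(-\Delta_{y_N}+z_N-z),\qquad\tfrac12\leq z\leq z_N .
\end{equation}
By Proposition \ref{reduction}(a) and \eqref{Mfree}, we also have $A(z)\geq c$ on $\gA$ for $\frac12\le z\leq2$. These constants $c>0$ do not depend on $\alpha$.

In the range \eqref{MPlow}, $M_P$ is non-negative and bounded, so $\|M_Pf\|^2\leq CM_P[f]$. Cauchy-Schwarz, Schur's test, \eqref{expansion} and \eqref{Rbound} now give, for $f\in\gA$ and $0<\eta\leq1$,
\begin{equation}\label{form}
\big|M_N[f]-M_P[f]-\Re\ps{f,A\cV f}\big|\leq\eta M_P[f]+C\eta^{-1}\alpha^{9/10}\ps{f,d^{-9/8}f}.
\end{equation}

\step3{The electrons repel each other.} Let $\cV_{\rm e}=\sum_{i<N}V(y_i-y_N)$. This function is positive, and it preserves $\gA$. The kernel of $\frac12(A\cV_{\rm e}+\cV_{\rm e}A)-\cV_{\rm e}^{1/2}A\cV_{\rm e}^{1/2}$ is
$$\tfrac12A(x,y)\big(\cV_{\rm e}(x)^{1/2}-\cV_{\rm e}(y)^{1/2}\big)^2,$$
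which is $O(\alpha d^{-5/4})$ by \eqref{Vbounds}. Therefore
$$\Re\ps{f,A\cV_{\rm e}f}\geq c\alpha\sum_{i<N}\ps{f,\ps{y_i-y_N}^{-1}f}-C\alpha\ps{f,d^{-5/4}f}.$$
The errors at short distance are absorbed by means of
$$\alpha^{9/10}\ps x^{-9/8}\leq\alpha^{1/40}\big(\alpha\ps x^{-1}+\ps x^{-2}\big),$$
Hardy's inequality $\ps x^{-2}\leq C(-\Delta)$ on $\Z^3$, and \eqref{MPlow}. Take $\eta=1/4$ in \eqref{form}, and decrease $\alpha_0$ for the last time. We get
\begin{equation}\label{star}
M_N[f]\geq\frac12M_P[f]-C\Big\langle f,\frac{f}{1+\dist(y_N,\supp\nu)}\Big\rangle,\qquad f\in\gA,\quad\tfrac12\leq z\leq z_N .
\end{equation}
The last term is absent when $\nu=0$. In that case $M_N\geq0$, so $E^0(N)\geq E^0(N-1)+m_\ph$ by Proposition \ref{reduction}(c).

From now on $\alpha$ and $\nu$ are fixed, and constants may depend on them.

\step4{Localization.} Let $|y|=\max_i|y_i|$. We use a Ruelle-Simon partition of unity $\sum_{j=0}^N\chi_j^2=1$ \cite[Ch.~3]{CFKS}, with $|\nabla\chi_j|\leq C\ps y^{-1}$. The function $\chi_0$ is symmetric and supported in $\{|y|\leq2R\}$. The function $\chi_N$ is symmetric in $y_1,\dots,y_{N-1}$ and supported in $\{|y|\geq R,\ |y_N|\geq|y|/2\}$. The other $\chi_j$ are obtained from $\chi_N$ by permutations.

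The kernel of $M_N-\sum_j\chi_jM_N\chi_j$ is
$$\tfrac12M_N(x,y)\sum_j\big(\chi_j(x)-\chi_j(y)\big)^2,$$
which is $O(\ps y^{-2})$. So for $f\in\bigwedge^N\gh$,
\begin{equation}\label{IMS}
M_N[f]\geq M_N[\chi_0f]+N\,M_N[\chi_Nf]-C\ps{f,\ps y^{-2}f}.
\end{equation}
Fix $z\in[\frac12,z_N)$. By \eqref{MPlow} and \eqref{star}, for $R$ large there is $c>0$ such that
\begin{equation}\label{outside}
M_N(z)\geq c-C\,\mathbf 1(|y|\leq2R)\quad\text{on }\textstyle\bigwedge^N\gh .
\end{equation}
The negative spectral subspace of $M_N(z)$ is thus finite-dimensional. By Proposition \ref{reduction}(c), the spectrum of $H^\nu(N)$ below $\Sigma$ is discrete.

Let $\chi$ be an eigenvector below $\Sigma$. Then $f=\cJ^*\chi$ is non-zero and $M_N(z)f=0$ for the corresponding $z$. Put $\ell=\min(|y|,\ell_0)$. For small $\theta'$ we have $\|e^{\theta'\ell}M_Ne^{-\theta'\ell}-M_N\|\leq C\theta'$. Applying \eqref{outside} to $e^{\theta'\ell}f$ bounds $\|e^{\theta'\ell}f\|$ uniformly in $\ell_0$. Hence $f$ decays exponentially.

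\step5{Conclusion.} By Proposition \ref{reduction}(c), $M_{N-1}(\zeta)$ is not invertible. So $\|\hat C_{N-1}(z')\|\to\infty$ as $z'\uparrow\zeta$. By \eqref{CP}, $\hat C_P(z,0)\geq Z_1(0)\hat C_{N-1}(z/z(0))$. It follows that $\inf\sigma(M_P(z_N))=0$ on $\gA$. Since $A\geq c$, for each $z\in(z_N,2]$ there is a finitely supported $h\in\gA$ with $M_P(z)[h]<0$.

Translate $h$ in the variable $y_N$ along a rapidly diverging sequence. This does not change $M_P[h]$, and $M_N[h]-M_P[h]\to0$ by \eqref{expansion}. The translates and their permuted copies have supports that are far apart. Their antisymmetrizations therefore span an infinite-dimensional space on which $M_N(z)<0$. By Proposition \ref{reduction}(c) and Step 4, $\inf\sigma_{\rm ess}(H^\nu(N))=\Sigma$.

In particular $E^\nu(n)\leq E^\nu(n-1)+m_\ph$ for all $n\leq N_0$. With Step 3, this gives $E^0(N)=Nm_\ph$. It also shows that the minimum over $K$ is attained at $K=1$.\qed

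\section{Proof of Theorem \ref{Rydberg}}\label{sec3}
We argue by induction on $N$. The function $M_0(z)$ is a scalar close to $1-z$. So $E^\nu(0)$ is a simple isolated eigenvalue, by Proposition \ref{reduction}. For $N\geq2$, the theorem for $N-1$ shows that $E^\nu(N-1)$ is an isolated eigenvalue of finite multiplicity $g$. It remains to prove \eqref{law}, which implies the other assertions.

Put
$$z=z_Ne^{-\tau\lambda},\qquad\kappa=\alpha_\ph(Z-N+1)>0,\qquad h_*=-\frac{\Delta}{2m_*}\ \text{ on }\ell^2(\Z^3),$$
where $\lambda>0$ is small. By Proposition \ref{reduction}(c), $\mathcal N(\lambda)$ is the dimension of the negative spectral subspace of $M_N(z)$ on $\bigwedge^N\gh$.

We shall use Weyl's law for a Coulomb tail. If $v$ is bounded and $|y|v(y)\to1$, the number of eigenvalues of $h_*-\kappa v$ below $-\lambda$ is asymptotic, as $\lambda\to0$, to
\begin{equation}\label{weyl}
\mathcal W(\lambda)=\iint_{\R^6}\mathbf 1\Big(\frac{|p|^2}{2m_*}-\frac\kappa{|y|}<-\lambda\Big)\frac{dy\,dp}{(2\pi)^3}=\frac13\Big(\frac{m_*\kappa^2}{2\lambda}\Big)^{3/2}.
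\end{equation}
The proof by Dirichlet-Neumann bracketing \cite[Sec.~XIII.15]{RS4} applies on the lattice, with cubes of side $\epsilon|y|$. The leading term comes from $|y|\sim1/\lambda$ and $|p|\sim\sqrt\lambda$, where the lattice and continuum symbols agree.

\step1{The decoupled system near the threshold.} Let $\psi_1,\dots,\psi_g$ be an orthonormal basis of ground states of $H^\nu(N-1)$, and put $f_a=\cJ^*\psi_a$. The $f_a$ are linearly independent and decay exponentially. Define $I:\ell^2(\Z^3,\C^2)^g\to\gA$ by
$$Iu=\Big(\frac{Z_1(0)}\tau\Big)^{1/2}\sum_{a=1}^gf_a\otimes u_a .$$
This map is bounded below, and it commutes with functions of $y_N$ and of $p$.

Since the ground state energy is isolated, $\hat C_{N-1}(z')$ is the sum of $(1-z'/\zeta)^{-1}\sum_a|f_a\rangle\langle f_a|$ and a non-negative operator which is bounded uniformly in $0\le z'<\zeta$. So \eqref{CP} gives, for $|p|\leq p_0$,
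\begin{equation}\label{pole}
\hat C_P(z,p)=\frac{Z_1(p)}{Z_1(0)}\,\frac{\tau\,II^*}{1-e^{-\tau(\lambda+E(p)-m_\ph)}}+\text{(non-negative and bounded)} .
\end{equation}
For $|p|>p_0$, $\hat C_P(z,p)$ is bounded. Now $Z_1(p)=Z_1(0)+O(|p|^2)$ and $E(p)-m_\ph=h_*(p)+O(|p|^4)$. Hence $\hat C_P(z)\leq I(h_*+\lambda)^{-1}I^*+C$, uniformly in $\lambda$. Inverting this inequality, we get
\begin{equation}\label{low}
M_P[h]\geq\min_u\big\{\ps{u,(h_*+\lambda)u}+c\|h-Iu\|^2\big\}.
\end{equation}
The minimizer depends linearly on $h$. Dropping the non-negative term in \eqref{pole}, and using that $M_P$ is bounded for $|p|>p_0$, we also get
\begin{equation}\label{up}
I^*M_PI\leq(h_*+\lambda)(1+Ch_*).
\end{equation}
At $p=0$, these two bounds give $I^*M_PI=\lambda+O(\lambda^2)$. Since $A=\partial M_P/\partial\lambda$, and $M_P$ is analytic in $(\lambda,p)$, we conclude that
\begin{equation}\label{coupling}
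I^*AI=1+O(\lambda+|p|).
\end{equation}
Thus the kinetic and Coulomb energies of the outer electron carry the same wave function renormalization.

\step2{Upper bound on $\mathcal N(\lambda)$.} Fix a small $\eta>0$. We shall choose $\epsilon$ small, then $R$ large, then $\lambda$ small. Refine the partition of unity by writing $\chi_N^2=\chi_a^2+\chi_b^2$, where
$$\max_{i<N}|y_i|\leq2\epsilon|y_N|\ \text{ on }\supp\chi_a,\qquad\max_{i<N}|y_i|\geq\epsilon|y_N|\ \text{ on }\supp\chi_b .$$
For $N=1$ we take $\chi_b=0$. If $f\in\bigwedge^N\gh$ and $\chi_0f=0$, the proof of \eqref{IMS} gives
$$M_N[f]\geq N\,q(\chi_af)+N\,q(\chi_bf),\qquad q(h):=M_N[h]-C_\epsilon\ps{h,\ps{y_N}^{-2}h}.$$

On the support of $h=\chi_bf$, one of the first $N-1$ electrons is at distance at least $\epsilon R/2$ from the origin. So $h$ is almost orthogonal to $\Ran I$ when $R$ is large, and \eqref{low} gives $M_P[h]\geq c\|h\|^2/2$. By \eqref{star}, $q(h)\geq0$ for large $R$.

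Now let $h=\chi_af$, and put $v=\min(1/|y_N|,2/R)$. By Theorem \ref{free}(iii), for $\epsilon$ small and $R$ large we have on $\supp\chi_a$
$$|\cV+\kappa v|\leq\eta v,\qquad\eta^{-1}d^{-9/8}+C_\epsilon\ps{y_N}^{-2}\leq\eta v .$$
Moving a factor $\sqrt v$ through $A$ costs $O(v^2)$. So \eqref{form} gives
$$q(h)\geq(1-\eta)M_P[h]-\kappa\ps{\sqrt v\,h,A\sqrt v\,h}-C\eta\ps{h,vh}.$$
Write $h=Iu+h'$, where $u$ is the minimizer in \eqref{low}. By \eqref{coupling}, $I^*AI\leq1+\eta+C_\eta h_*$ for small $\lambda$. Hence
$$\ps{\sqrt v\,h,A\sqrt v\,h}\leq(1+2\eta)\ps{u,vu}+C_\eta\ps{\sqrt v\,u,h_*\sqrt v\,u}+C_\eta R^{-1}\|h'\|^2 .$$
Also
\begin{gather*}
\ps{\sqrt v\,u,h_*\sqrt v\,u}\leq CR^{-1}\big(\ps{u,h_*u}+\ps{u,vu}\big),\\
\ps{h,vh}\leq C\ps{u,vu}+CR^{-1}\|h'\|^2.
\end{gather*}
For large $R$, the terms in $h'$ are absorbed by the term $c\|h'\|^2$ of \eqref{low}. We are left with
$$q(h)\geq\big\langle u,\big((1-C\eta)(h_*+\lambda)-(\kappa+C\eta)v\big)u\big\rangle ,$$
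where $C$ does not depend on $\eta$.

The condition $\chi_0f=0$ has finite codimension, independent of $\lambda$. Under this condition, the linear map $f\mapsto u$ sends a negative subspace of $M_N(z)$ injectively into a negative subspace of $2g$ copies of the last operator. Using \eqref{weyl} and letting $\eta\to0$, we get
$$\limsup_{\lambda\to0}\frac{\mathcal N(\lambda)}{\mathcal W(\lambda)}\leq2g .$$

\step3{Lower bound on $\mathcal N(\lambda)$.} We use the standard trial functions for \eqref{weyl}. These are plane waves times smooth cut-offs, on disjoint cubes whose side is a small multiple of $1/\lambda$. For each $\epsilon>0$ they give constants $c,C,\eta>0$ and, for small $\lambda$, a subspace of $\ell^2(\Z^3,\C^2)^g$ of dimension at least $(1-\epsilon)2g\,\mathcal W(\lambda)$. Its elements $u$ are supported in $\{c/\lambda\leq|y|\leq C/\lambda\}$ and satisfy
\begin{equation}\label{trial}
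\|h_*u\|\leq C\lambda\|u\|,\qquad\ps{u,(h_*+\lambda-\kappa|y|^{-1})u}\leq-\eta\lambda\|u\|^2 .
\end{equation}

Let $h$ be $Iu$ restricted to $\max_{i<N}|y_i|\leq\lambda^{-1/2}$. By the decay of the $f_a$, the difference $h-Iu$ is exponentially small in $\lambda^{-1/2}$. On the support of $h$ we have $d\geq c/(2\lambda)$ and $\cV=-\kappa|y_N|^{-1}+o(\lambda)$. So \eqref{up}, \eqref{coupling} and \eqref{trial} give
\begin{align*}
M_P[h]&\leq\ps{u,(h_*+\lambda)u}+o(\lambda)\|u\|^2,\\
\Re\ps{h,A\cV h}&=-\kappa\ps{u,|y|^{-1}u}+o(\lambda)\|u\|^2 .
\end{align*}
We apply \eqref{form} with a parameter that is small compared with $\eta$. The last term there is $O(\lambda^{9/8})\|u\|^2$. This gives $M_N[h]\leq-\frac12\eta\lambda\|u\|^2$ for small $\lambda$.

The antisymmetrization of $h$ is a sum of $N$ permuted copies of $h$, whose supports are at mutual distance at least $c/(2\lambda)$. The cross terms in $M_N$ are exponentially small. So $M_N(z)$ is negative on the antisymmetrized space, which has the same dimension. Therefore
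$$\liminf_{\lambda\to0}\frac{\mathcal N(\lambda)}{\mathcal W(\lambda)}\geq(1-\epsilon)\,2g$$
for every $\epsilon>0$. Together with Step 2, this is \eqref{law}.\qed

\appendix
\section{Proof of Theorem \ref{free}(iii)}\label{app}
We show that the dielectric function has a limit at zero momentum. The series used for this is of the kind employed in stochastic homogenization \cite{Bou}.

For a deterministic gradient field $a$, put $v_u=\int_{-\infty}^uJ(u,u')a\,du'$. By \eqref{HSf}, $\E v_u=\mathcal Ca$, where $\mathcal C$ is the covariance operator of $\xi$. The process $v$ is stationary, and it solves
$$v=a-\mathcal SKBv,\qquad(\mathcal SF)_u=\int_0^\infty e^{-u'}F_{u-u'}\,du' .$$
On stationary processes with the mean square norm, $\mathcal S$, $K$ and $\E^\perp=1-\E$ are contractions, and $\|B\|\leq C\alpha$. Eliminating $\E^\perp v$, we find
$$\mathcal C=(1+K\mathsf PK)^{-1},\qquad\mathsf P=\sum_{j\geq0}(-1)^j\,\E B(\mathcal SK\E^\perp B)^j .$$
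The series converges geometrically, and $\|\mathsf P\|\leq C\alpha$. The operator $\mathsf P$ commutes with spatial translations. Its fibre $\mathsf P(k)$ at momentum $k$ acts on $L^2(dt)\otimes\C^3$.

We claim that $\|\mathsf P(k)-\mathsf P(0)\|\to0$ as $k\to0$, uniformly in $T$, $\delta$ and large $L$. It suffices to treat each term of the series. For a unit vector $a\in L^2(dt)\otimes\C^3$, let
$$F_j(k)=e^{-ik\cdot x}B(\mathcal SK\E^\perp B)^je^{ik\cdot x}a .$$
This is a random field with values in $L^2(dt)\otimes\C^3$, and it is stationary in $x$. We use its mean square norm at one site. We prove two statements by induction on $j$, uniformly in $a$ and in the parameters.
\begin{enumerate}
\item $F_j(k)\to F_j(0)$ as $k\to0$.
\item $F_j(0)$ can be approximated by replacing each $K$ with a convolution of finite range that does not depend on $L$.
\end{enumerate}
For $j=0$ the second statement is void. The first holds because $e^{-ik\cdot x}Be^{ik\cdot x}=B+O(|k|)$, by \eqref{B1}.

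Assume both statements for $j$, and consider an approximant as in 2. By \eqref{B1} and \eqref{B2}, its derivative with respect to the path decays exponentially away from the point where it is evaluated. So by \eqref{path}, its average over a cube of side $n$ has variance $O(n^{-3})$. It follows that the spatial spectral measure of $\E^\perp F_j(0)$ gives uniformly small mass to small neighbourhoods of $q=0$. After conjugation by $e^{ik\cdot x}$, the operator $K$ acts on this field as the multiplier $K(k+q)$. The symbol $K(q)$ is bounded, and it is continuous away from $0$. There it can also be approximated uniformly by trigonometric polynomials. This gives both statements for $j+1$, and the claim follows by taking expectations.

The operator $\mathsf P(0)$ commutes with the cubic rotations, so it has the form $\mathsf P_0\otimes1$. Let $\hat k^2$ be the symbol of $-\Delta$. For $k\neq0$, let $e_k$ be a unit vector spanning $\Ran K(k)$. Since $V_L=\tau^{-1}\sum_jc_j$,
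$$\widehat{V_L}(k)=\frac{4\pi\alpha}{\hat k^2}\,\lim_{\delta\to0}\,\lim_{t\to\infty}\frac1t\big\langle\mathbf 1_{[0,t]},\big(1+e_k^*\mathsf P(k)e_k\big)^{-1}\mathbf 1_{[0,t]}\big\rangle .$$
So $\hat k^2\widehat{V_L}(k)$ is bounded. By the claim, there are numbers $\varepsilon_L=1+O(\alpha)$ such that $\hat k^2\widehat{V_L}(k)-4\pi\alpha/\varepsilon_L\to0$ as $k\to0$, uniformly in large $L$. Put $\alpha_\ph=\alpha/\lim_L\varepsilon_L$.

It follows that $RV(Rx)\to\alpha_\ph/|x|$ in the sense of distributions as $R\to\infty$. By \eqref{cj}, these functions, interpolated between the lattice points, are bounded in $W^{1,4}_{\rm loc}(\R^3\setminus\{0\})$. By Morrey's inequality they are equicontinuous away from the origin. The convergence is therefore uniform on $\{1\leq|x|\leq2\}$, which proves (iii).\qed

\begin{thebibliography}{99}\small
\bibitem{BBHS} V. Bach, J.-M. Barbaroux, B. Helffer, H. Siedentop, On the stability of the relativistic electron-positron field, \emph{Comm. Math. Phys.} 201 (1999), 445--460.
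\bibitem{BDG} J.-M. Barbaroux, M. Dimassi, J.-C. Guillot, Quantum electrodynamics of relativistic bound states with cutoffs, arXiv:math-ph/0312011.
\bibitem{Bou} J. Bourgain, On a homogenization problem, \emph{J. Stat. Phys.} 172 (2018), 314--320.
\bibitem{BL} H. J. Brascamp, E. H. Lieb, On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, \emph{J. Funct. Anal.} 22 (1976), 366--389.
\bibitem{CI} P. Chaix, D. Iracane, From quantum electrodynamics to mean-field theory I, \emph{J. Phys. B} 22 (1989), 3791--3814.
\bibitem{CT} J.-M. Combes, L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, \emph{Comm. Math. Phys.} 34 (1973), 251--270.
\bibitem{CFKS} H. Cycon, R. Froese, W. Kirsch, B. Simon, \emph{Schr\"odinger Operators}, Springer, 1987.
\bibitem{DS} W. De Roeck, M. Salmhofer, Persistence of exponential decay and spectral gaps for interacting fermions, \emph{Comm. Math. Phys.} 365 (2019), 773--796.
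\bibitem{GLS} P. Gravejat, M. Lewin, \'E. S\'er\'e, Ground state and charge renormalization in a nonlinear model of relativistic atoms, \emph{Comm. Math. Phys.} 286 (2009), 179--215.
\bibitem{GLL} M. Griesemer, E. H. Lieb, M. Loss, Ground states in non-relativistic quantum electrodynamics, \emph{Invent. Math.} 145 (2001), 557--595.
\bibitem{HLS1} C. Hainzl, M. Lewin, \'E. S\'er\'e, Existence of a stable polarized vacuum in the Bogoliubov-Dirac-Fock approximation, \emph{Comm. Math. Phys.} 257 (2005), 515--562.
\bibitem{HLS3} C. Hainzl, M. Lewin, \'E. S\'er\'e, Existence of atoms and molecules in the mean-field approximation of no-photon quantum electrodynamics, \emph{Arch. Ration. Mech. Anal.} 192 (2009), 453--499.
\bibitem{HLSS} C. Hainzl, M. Lewin, \'E. S\'er\'e, J. P. Solovej, A minimization method for relativistic electrons in a mean-field approximation of quantum electrodynamics, \emph{Phys. Rev. A} 76 (2007), 052104.
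\bibitem{HLSo} C. Hainzl, M. Lewin, J. P. Solovej, The mean-field approximation in quantum electrodynamics: the no-photon case, \emph{Comm. Pure Appl. Math.} 60 (2007), 546--596.
\bibitem{Has} M. B. Hastings, The stability of free Fermi Hamiltonians, \emph{J. Math. Phys.} 60 (2019), 042201.
\bibitem{HS} B. Helffer, J. Sj\"ostrand, On the correlation for Kac-like models in the convex case, \emph{J. Stat. Phys.} 74 (1994), 349--409.
\bibitem{Kohn} W. Kohn, Effective mass theory in solids from a many-particle standpoint, \emph{Phys. Rev.} 105 (1957), 509--516; Interaction of charged particles in a dielectric, \emph{Phys. Rev.} 110 (1958), 857--864.
\bibitem{KMS} M. K\"onenberg, O. Matte, E. Stockmeyer, Hydrogen-like atoms in relativistic QED, arXiv:1207.5134.
\bibitem{LSie} E. H. Lieb, H. Siedentop, Renormalization of the regularized relativistic electron-positron field, \emph{Comm. Math. Phys.} 213 (2000), 673--683.
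\bibitem{NS} A. Naddaf, T. Spencer, On homogenization and scaling limit of some gradient perturbations of a massless free field, \emph{Comm. Math. Phys.} 183 (1997), 55--84.
\bibitem{RS4} M. Reed, B. Simon, \emph{Methods of Modern Mathematical Physics IV}, Academic Press, 1978.
\bibitem{Sok1} J. Sok, Existence of ground state of an electron in the BDF approximation, arXiv:1211.3830.
\bibitem{Sok2} J. Sok, Charge renormalisation in a mean-field approximation of QED, arXiv:1311.6575.
\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993, Chapter I.
\bibitem{Tak} T. Takaesu, Ground states of quantum electrodynamics with cutoffs, arXiv:1509.06136.
\bibitem{VW} C. Vafa, E. Witten, Restrictions on symmetry breaking in vector-like gauge theories, \emph{Nucl. Phys. B} 234 (1984), 173--188.
\bibitem{Yar} D. A. Yarotsky, Quasi-particles in weak perturbations of non-interacting quantum lattice systems, arXiv:math-ph/0411042.
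\bibitem{Zhi} G. M. Zhislin, A study of the spectrum of the Schr\"odinger operator for a system of several particles, \emph{Trudy Moskov. Mat. Ob\v s\v c.} 9 (1960), 81--120.
\bibitem{ZV} P. Zin, A. Veitia, Nonperturbative bounds on the ground-state energy of lattice QED, arXiv:2611.27975.
\end{thebibliography}
\end{document}
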